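# A short proof of the existence and uniqueness of closed 1/2-elasticae in the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso and Pámpano proved that, for every real λ, the functional $\int(\sqrt{|\kappa|}+\lambda)\,ds$ has infinitely many closed critical curves in $\mathbb S^2$, indexed by rational numbers. Their proof rests on asymptotics of complete elliptic integrals of the third kind. We give a short proof that uses no theory of elliptic integrals. The idea is to measure the rotation of the tangent vector, rather than of the position, about the momentum axis. The resulting formula also shows that the period map is strictly monotone, as Musso and Pámpano conjectured. This completes the classification of the closed critical curves.

## 1. Results

Fix $\lambda\in\mathbb R$. Let $\gamma$ be a unit-speed $C^4$ curve in the unit sphere, with geodesic curvature $\kappa$. As in [MP], $\gamma$ is *critical* if
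$$\int_\gamma\big(\sqrt{|\kappa|}+\lambda\big)\,ds$$
is stationary under all compactly supported variations whose support contains no zero of $\kappa$. Two curves are *equivalent* if they differ by a rotation and a shift of $s$. If $\kappa$ has least period $\omega$, the *monodromy* is the rotation $M$ with $\gamma(s+\omega)=M\gamma(s)$.

Let $\eta$ be the unique positive root of $\eta^4+2\lambda\eta^3=1$, and put
$$\xi_0=\frac{\sqrt{1+\eta^4}}{2\eta^3},\qquad \nu=\sqrt{\frac{1+\eta^4}{3+\eta^4}}\in\Big(\frac1{\sqrt3},1\Big),\qquad \mathbf e=(1,0,0).$$
The following proposition defines the objects in the main theorem. It is also proved below.

**Proposition A.** *A critical curve with non-constant curvature extends to $\mathbb R$ and, possibly after reversing its orientation, has positive periodic curvature $\kappa=\mu^2$, $\mu>0$. The equivalence classes of these curves correspond bijectively to the numbers $\xi>\xi_0$ through*
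$$\dot\mu^2=-\mu^2Q(\mu),\qquad Q(\mu)=\mu^4+4\lambda\mu^3+4(\lambda^2-\xi^2)\mu^2+1. \tag{1}$$
*Each class has a representative*
$$\gamma_\xi=\Big(\frac1{2\xi\mu},\,-\rho\cos\theta,\,\rho\sin\theta\Big),\qquad \rho^2=1-\frac1{4\xi^2\mu^2},\qquad \dot\theta=\frac{2\xi\mu^2(\mu+2\lambda)}{1-4\xi^2\mu^2}. \tag{2}$$
*Here $\rho>0$ unless $1+4\lambda\xi=0$. In that case $\rho$ changes sign at each of its zeros, and the singularities of $\dot\theta$ are removable.*

Let $\Psi=\theta(\omega)-\theta(0)$. The *period map* of [MP] is
$$\widehat\Psi_\lambda(\xi)=\begin{cases}\Psi \bmod 2\pi\ \in[0,2\pi), & 1+4\lambda\xi\ne0,\\ \Psi+\pi, & 1+4\lambda\xi=0.\end{cases}$$

**Main Theorem.** *For every $\lambda\in\mathbb R$, the map $\widehat\Psi_\lambda$ is an increasing real-analytic diffeomorphism of $(\xi_0,\infty)$ onto the open interval $(2\pi(1-\nu),\pi)$. The monodromy of $\gamma_\xi$ is the rotation through $\widehat\Psi_\lambda(\xi)$ about $\mathbb R\mathbf e$, in the direction of increasing $\theta$.*

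*Hence $\gamma_\xi$ is closed if and only if its characteristic number $q=\widehat\Psi_\lambda(\xi)/2\pi$ is rational, and this happens for a countable unbounded set of $\xi$. Each rational $q\in(1-\nu,\frac12)$ occurs for exactly one $\xi$, and no other rational number occurs.*

**Corollary B.** *Let $\gamma_\xi$ be closed, with $q=m/n$ in lowest terms. Its trace is invariant under the rotation through $2\pi/n$ about $\mathbf e$, and lies between two parallels in the open hemisphere centred at $\mathbf e$ (the upper one may reduce to the pole). Orient the axis $\mathbb R\mathbf e$ by $\mathbf e$.*

1. *If $1+4\lambda\xi>0$, the curve misses the axis, has linking number $n-m$ with it, and has exactly $n(n-m-1)$ self-intersections, all ordinary double points.*
2. *If $1+4\lambda\xi<0$, it misses the axis, has linking number $-m$ with it, and has at least $nm$ self-intersections.*
3. *If $1+4\lambda\xi=0$, it meets the axis $n$ times and travels counterclockwise around it. Its projection to $\mathbf e^\perp$ has turning number $n-m$.*

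### Previous work

For $\lambda=0$, Arroyo, Garay and Mencía [AGM] found infinitely many closed critical curves. Arroyo, Garay and Pámpano [AGP] proved monotonicity and uniqueness in that case, using elliptic integrals. Existence results for $\int\kappa^p\,ds$ with $0<p<1$, again without the length term, appear in [MOP, GPT]. There one limit of the period map is computed by Cauchy's integral formula.

For general $\lambda$, the only proof I know is that of Musso and Pámpano [MP]. In the numbering of its arXiv version, Proposition A and Corollary B are Theorems 1.1 and 1.3. The central result is Theorem 1.2, with its precise form Theorem 3.3: the image of $\widehat\Psi_\lambda$ is an open interval, and every rational $q\in(1-\nu,\frac12)$ is realized by a closed curve.

Their proof works with $\Psi$, which jumps when the curve crosses the pole. It writes $\Psi$ as a sum of three complete elliptic integrals. It then uses asymptotics of the four roots of $Q$ and of the integral of the third kind near its singular corner, treating $\lambda<0$, $\lambda=0$ and $\lambda>0$ separately. This gives the two limits of the period map. Monotonicity and uniqueness are stated there as an ansatz supported by numerical experiments [MP, Remark 3.4].

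For comparison, $-\nu$ is their $p(\lambda)$. Their parameter $e_1=\max\mu\in(\eta,\infty)$ is an increasing analytic reparametrization of $\xi$. The sense of the monodromy depends on the representative: a half-turn about an axis orthogonal to $\mathbf e$ reverses it.

### What is new

* **A simpler existence proof (§§2–3).** The position can lie on the axis, but the tangent is never parallel to it. The rotation angle of the tangent is therefore given by a single continuous formula, (7), for all parameters. One limit is a small-oscillation limit. The other is twice the angle between the asymptotes of a rectangular hyperbola. There are no case distinctions.
* **Monotonicity for every $\lambda$ (§4).** After a shift of contour, the derivative of (7) is the integral of a negative function. This gives the exact image of the period map, and in particular its openness. It also gives uniqueness.

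Sections 5 and 6 translate back to the angle $\theta$ and deduce Corollary B.

The use of a conserved momentum follows Langer and Singer [LS], and the vector $J$ below appears in [MP, §4]. Formula (6) is the analogue of the classical formula for the precession angle of a rigid body [LL, §37]. Differentiating a period as a loop integral is also classical. No result of these works is assumed.

## 2. The rotation angle of the tangent

Put $T=\dot\gamma$ and $N=\gamma\times T$, so that $\dot T=-\gamma+\kappa N$ and $\dot N=-\kappa T$. Where $\kappa>0$, set
$$a=2\lambda,\qquad u=\kappa^{-1/2},\qquad z=a+\frac1u,\qquad V(u)=u^2+z^2 .$$
Under a normal variation $gN$ we have the standard formulas $\delta\kappa=\ddot g+(\kappa^2+1)g$ and $\delta(ds)=-\kappa g\,ds$. The first variation is therefore $\frac12\int(\ddot u+u-\kappa z)g\,ds$. So the Euler–Lagrange equation and its first integral are
$$\ddot u=\kappa z-u=-\tfrac12V'(u),\qquad \dot u^2+V(u)=R^2, \tag{3}$$
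with a constant $R>0$. With $\mu=1/u$ and $R=2\xi$, the second equation is (1).

The potential $V$ tends to $\infty$ at both ends of $(0,\infty)$. We have $V'=2(u^3-z)/u^2$, and $u^3-z$ is strictly increasing. Thus $V$ has a single critical point, $u_0=1/\eta$, and
$$z(u_0)=u_0^3,\qquad R_0:=\sqrt{V(u_0)}=2\xi_0,\qquad \tfrac12V''(u_0)=3+\eta^4. \tag{4}$$
Hence each $R>R_0$ gives one non-constant solution of (3), up to a shift of $s$, and there are no others. This solution is periodic and oscillates between the two roots $u_-<u_0<u_+$ of $V=R^2$. We normalize $u(0)=u_-$. Then $u$ is even, $\dot u>0$ on $(0,\omega/2)$, and $u(\omega/2)=u_+$.

Now take a critical curve with non-constant curvature, oriented so that $\kappa>0$ somewhere. On a component of $\{\kappa>0\}$, (3) gives $\kappa\ge R^{-2}$, so this component is the whole domain. A curvature function on $\mathbb R$ determines a spherical curve, uniquely up to rotation. This proves Proposition A apart from the parametrization (2), which is derived in §5.

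By (3) and $\dot z=-\kappa\dot u$, the vector
$$J=u\gamma+\dot u\,T+zN$$
is constant and has length $R$. Rotate the curve so that $J=R\mathbf e$. The first coordinates of the frame are then
$$\gamma_1=u/R,\qquad T_1=\dot u/R,\qquad N_1=z/R. \tag{5}$$
The projection of $T$ to $\mathbf e^\perp$ has squared length $1-T_1^2=V/R^2$, which **never vanishes**. Its polar angle $\phi$ is therefore smooth. Since $T\times\dot T=N+\kappa\gamma$,
$$\dot\phi=\frac{\langle \mathbf e,T\times\dot T\rangle}{V/R^2}=Rf(u),\qquad\text{where}\quad f(u)=\frac{z+1/u}{V(u)}. \tag{6}$$

The monodromy carries the frame $(\gamma,T,N)$ at $s$ to the frame at $s+\omega$. It fixes $J$, because $u,\dot u,z$ are $\omega$-periodic. So it is the counterclockwise rotation about $\mathbf e$ through the angle $\Phi=\phi(\omega)-\phi(0)$. By (3) and (6),
$$\boxed{\ \Phi(R)=2\int_{u_-}^{u_+}\frac{f(u)\,du}{\sqrt{1-V(u)/R^2}}\ } \tag{7}$$
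The curve is closed exactly when $\Phi\in2\pi\mathbb Q$. Note that $f$ and $V$ do not depend on $R$.

## 3. Existence

**Lemma 1.** *The function $\Phi$ is continuous on $(R_0,\infty)$. It tends to $2\pi\nu$ as $R\to R_0$, and to $\pi$ as $R\to\infty$.*

*Proof.* By (4), the map $u\mapsto\operatorname{sgn}(u-u_0)\sqrt{V(u)-R_0^2}$ is a diffeomorphism of $(0,\infty)$ onto $\mathbb R$. Its inverse $U$ satisfies $U'(0)=(3+\eta^4)^{-1/2}$. Put $F=(f\circ U)\,U'$ and $h=\sqrt{R^2-R_0^2}$. The substitution $u=U(h\sin t)$ gives
$$\Phi(R)=2R\int_{-\pi/2}^{\pi/2}F(h\sin t)\,dt .$$
So $\Phi$ is continuous and tends to $2\pi R_0f(u_0)U'(0)$ as $R\to R_0$. By (4), $R_0f(u_0)=\sqrt{1+\eta^4}$, so this limit is $2\pi\nu$.

For the other limit, observe that $f$ is absolutely integrable on $(0,\infty)$ and that
$$f=-\frac{d}{du}\arctan\frac zu,\qquad\text{so}\qquad \int_0^\infty f\,du=\frac\pi2 .$$
This is the angle between the asymptotes of the hyperbola $u(z-a)=1$.

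Put $r=\sqrt V$. Where $r\le R/2$, the integrand of (7) is bounded by $2|f|$. By dominated convergence, this part of (7) tends to $2\int_0^\infty f\,du=\pi$.

For large $R$, the rest of the domain consists of one interval near $0$ and one near $\infty$. On each, $r$ runs monotonically between $R/2$ and $R$. We have $r'\sim-u^{-2}$ as $u\to0$ and $r'\to1$ as $u\to\infty$. So on both intervals
$$|f|=\frac{|a+2/u|}{r^2}\le \frac{C|r'|}{r^2},$$
with $C$ independent of $R$. Each interval therefore contributes, in absolute value, at most
$$2C\int_{R/2}^R\frac{dr}{r^2\sqrt{1-r^2/R^2}}=\frac{2\sqrt3\,C}{R}\longrightarrow0. \qquad\square$$

Since $\nu>\frac12$, the two limits differ. By the intermediate value theorem, every rational $q\in(1-\nu,\frac12)$ gives a closed critical curve with $\Phi=2\pi(1-q)$. Its monodromy is the clockwise rotation through $2\pi q$. This already proves the existence assertion of [MP, Theorem 3.3].

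## 4. Monotonicity

**Lemma 2.** *The function $\Phi$ is real-analytic and $\Phi'<0$ on $(R_0,\infty)$.*

*Proof.* **Step 1: a formula for $\Phi'$.** Use the variable $\mu=1/u$, and write
$$Q=W-R^2\mu^2,\qquad W=\mu^2V=1+\mu^2(\mu+a)^2 .$$
The positive roots of $Q$ are $\mu_2=1/u_+<\mu_1=1/u_-$, and both are simple. By (1), the four roots have product $1$ and their reciprocals have sum $0$. So the other two roots have positive product and negative sum, and hence negative real parts.

It follows that $Q$ has a holomorphic square root on a neighbourhood of $\{\operatorname{Re}\mu\ge0\}\setminus[\mu_2,\mu_1]$ that is positive on $[0,\mu_2)$. Its values on the upper and lower edges of the slit are $-i\sqrt{|Q|}$ and $i\sqrt{|Q|}$ respectively. Thus (7) becomes
$$\Phi=2\int_{\mu_2}^{\mu_1}\frac{R\,\mu(2\mu+a)}{W\sqrt{|Q|}}\,d\mu=\frac1i\oint\frac{\mu(2\mu+a)}{W}\,\frac{R}{\sqrt Q}\,d\mu .$$
The loop runs clockwise around the slit, close enough to enclose no zero of $W$. It can be kept fixed as $R$ varies slightly, so $\Phi$ is analytic.

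Since $\partial_R(R/\sqrt Q)=W/Q^{3/2}$, differentiation cancels $W$:
$$\Phi'=\frac1i\oint\frac{\mu(2\mu+a)}{Q^{3/2}}\,d\mu .$$
This integrand is holomorphic in the slit half-plane and is $O(|\mu|^{-4})$ at infinity. So we may open the loop into the upward line $\mu=c+i\tau$, for any $c\in[0,\mu_2)$. By conjugation symmetry,
$$\Phi'=-2\int_0^\infty\operatorname{Re}\frac{A}{Q^{3/2}}\,d\tau,\qquad A=-\mu(2\mu+a). \tag{8}$$
We shall choose $c$ so that this integrand is positive for every $\tau>0$.

**Step 2: the choice of line.** If $R\ge|a|$, take $c=0$. With $x=-a/(2\tau)$,
$$A=2\tau^2(1+ix),\qquad Q=1+(R^2-a^2)\tau^2+\tau^4(1+4ix).$$
Conjugating $A$ and $Q$ does not change the real part in (8), so we may assume $x\ge0$. In this case put $y=0$.

If $R<|a|$, then $a<0$, because $V>a^2$ when $a\ge0$. Take $c=-(a+R)/2>0$. From $Q(\mu_2)=0$ we get $|\mu_2+a|<R$, so $\mu_2>2c$ and this $c$ is admissible. On the line we have $\mu+a+R=-\bar\mu$. Therefore
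$$A=\mu(R-2i\tau),\qquad Q=1+\mu^2(\mu+a+R)(\mu+a-R)=1+|\mu|^2\mu(\bar\mu+2R).$$
With $x=R/(2\tau)$ and $y=c/\tau$, this reads
$$A=2\tau^2(1-iy)(1+ix),\qquad Q=1+|\mu|^2\tau^2(1-iy)\big(1+i(4x+y)\big).$$

Adding a positive number moves an argument towards $0$. So in both cases $x,y\ge0$ and
$$\arg A=\arctan x-\arctan y,\qquad 0\le\arg Q\le\arctan(4x+y)-\arctan y. \tag{9}$$
In particular $\operatorname{Re}Q>0$ along the whole line, and our square root is the principal one there.

**Step 3: the sign.** By (9),
$$-\tfrac12G\ \le\ \arg A-\tfrac32\arg Q\ <\ \tfrac\pi2,\qquad G=3\arctan(4x+y)-2\arctan x-\arctan y .$$
It remains to show that $G<\pi$ for $x,y\ge0$. On each segment $4x+y=\text{const}$ in this quadrant, $G$ is convex. So it suffices to check the endpoints. If $x=0$, then $G=2\arctan y<\pi$. If $y=0$, then
$$G=\arctan4x+2\arctan\frac{3x}{1+4x^2}<\frac\pi2+2\cdot\frac\pi4 .$$
Hence $\operatorname{Re}(A/Q^{3/2})>0$, and (8) gives $\Phi'<0$. $\square$

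By Lemmas 1 and 2, $\Phi$ is a decreasing analytic diffeomorphism of $(R_0,\infty)$ onto $(\pi,2\pi\nu)$.

## 5. Return to the angle θ

Let $Z=\gamma_2+i\gamma_3$ be the projection of the curve to $\mathbf e^\perp$. It is analytic, and by §2 we have $\dot Z\neq0$ and $\arg\dot Z=\phi$. Its zeros are therefore simple. So we can write $Z=-\rho e^{-i\theta}$ with real-analytic $\rho$ and $\theta$, where $\rho$ changes sign at each zero.

By (5), $\rho^2=1-u^2/R^2$. This is positive on $[0,\omega/2)$, where $u<u_+\le R$. We may thus take $\rho(0)>0$ and, after a rotation about $\mathbf e$, $\theta(0)=0$. Since $\bar Z\dot Z=-\gamma_1T_1+iN_1$, (5) also gives
$$w:=R^2\,\bar Z\dot Z=-u\dot u+iRz. \tag{10}$$
Taking imaginary parts yields
$$\dot\theta=-\frac{Rz}{R^2-u^2}, \tag{11}$$
which proves (2).

Next we claim that
$$z(u_-)>0,\qquad \operatorname{sgn}z(u_+)=\operatorname{sgn}(1+aR)=\operatorname{sgn}(1+4\lambda\xi). \tag{12}$$
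The first statement holds because $z$ is decreasing in $u$ and $z(u_0)>0$. The second is clear if $a\ge0$. If $a<0$, then $z$ vanishes at $u_*=-1/a>u_0$, where $V=a^{-2}$. As $V$ increases on $(u_0,\infty)$, the difference $u_*-u_+$ has the sign of $|a|^{-1}-R$. This proves (12).

By (3), $\rho=0$ exactly when $\dot u=z=0$. By (12), this happens exactly when $1+aR=0$ and $u=u_+$. Proposition A is now proved.

*Proof of the Main Theorem.* On $[0,\omega/2)$ we have $\arg w=\phi+\theta+\text{const}$. Since $\dot\phi$ and $\dot\theta$ are even and $\omega$-periodic, the change of $\arg w$ over this interval is $(\Phi+\Psi)/2$.

By (10) and (12), $w$ starts on the positive imaginary axis and then stays in the open left half-plane. As $s\to\omega/2$, its direction tends to $i$, $-1$ or $-i$, according as $1+aR$ is positive, zero or negative. (In the middle case $\dot u$ has a simple zero at $\omega/2$, and $z$ has a double zero.) Thus
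$$\Phi+\Psi=0,\quad \pi,\quad 2\pi\qquad\text{respectively.} \tag{13}$$
Since $\pi<\Phi<2\pi$, in all three cases
$$\widehat\Psi_\lambda(\xi)=2\pi-\Phi(2\xi).$$
The angle $\theta$ increases clockwise. The theorem now follows from Lemmas 1 and 2 and the description of the monodromy in §2. $\square$

## 6. Proof of Corollary B

We have $\Phi=2\pi(n-m)/n$. So the monodromy generates the cyclic group of order $n$ about $\mathbf e$, and the least period of the curve is $n\omega$. By (5), its height lies in $[u_-/R,u_+/R]$. The turning number of $Z$ is $n\Phi/2\pi=n-m$.

If $1+aR=0$, the curve meets the axis once in each period of $u$. Elsewhere $z>0$, so $\dot\theta<0$ by (11). This proves (3) of the corollary.

Suppose $1+aR\ne0$. The curve misses the axis. Its linking number with the axis is the winding number of $Z$ about $0$, namely $\ell=-n\Psi/2\pi$. By (13), $\ell=n-m$ if $1+aR>0$, and $\ell=-m$ if $1+aR<0$. In both cases $\gcd(\ell,n)=1$. The function $\theta$ is odd, and $\theta(\omega/2)=-\pi\ell/n$.

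For $t\in[0,\omega/2]$, the curve meets the parallel at height $u(t)/R$ exactly at the parameters $\pm t+k\omega$, with $k$ taken modulo $n$. Each sign gives the vertices of a regular $n$-gon, at the angles $\pm\theta(t)+\frac{2\pi}n\mathbb Z$. For $t=0$ and $t=\omega/2$ the two signs give the same parameters, so these points are simple. For $0<t<\omega/2$, the two vertex sets coincide if $\theta(t)\in\frac\pi n\mathbb Z$, and are disjoint otherwise. Hence all self-intersections are double points, and their number is
$$n\cdot\#\{t\in(0,\omega/2):\ \theta(t)\in\tfrac\pi n\mathbb Z\}.$$

If $1+aR>0$, then $\dot\theta<0$ throughout, and $\theta$ decreases from $0$ to $-\pi(n-m)/n$. The count is $n(n-m-1)$. At each double point the two branches have velocities $(\pm\dot u(t),\dot\theta(t))$ in the coordinates $(u,\theta)$. Both entries are nonzero, so the branches are transversal.

If $1+aR<0$, then $\theta(0)=0$, $\dot\theta(0)<0$ and $\theta(\omega/2)=\pi m/n$. So $\theta$ takes each of the values $0,\pi/n,\dots,(m-1)\pi/n$ in $(0,\omega/2)$. The count is at least $nm$. $\square$

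The Main Theorem gives $0<2m<n$. Consequently $n\ge3$, and no closed critical curve with non-constant curvature is embedded, for any $\lambda$. Both facts were conditional on the ansatz in [MP].
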